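\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\For}{\mathsf{For}}
\newcommand{\LTFor}{\mathsf{LTFor}}
\newcommand{\IN}{\operatorname{IN}}
\newcommand{\LTer}{\operatorname{LTer}}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\HQSym}{\operatorname{HQSym}}
\newcommand{\QSCoinv}{\operatorname{QSCoinv}}
\newcommand{\ev}{\operatorname{ev}_0}
\newcommand{\fP}{\mathfrak P}
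\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bB}{\mathbf B}
\newcommand{\T}{\mathsf T}
\newcommand{\R}{\mathsf R}
\newcommand{\V}{\mathsf V}
\newcommand{\x}{\mathsf x}

\begin{document}
\title{Forest polynomials from a product in the Thompson monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nadeau, Spink and Tewari characterized forest polynomials by the way
quasisymmetric divided differences act on them. We give a short proof of this
theorem, valid for all $m$-forest polynomials, modelled on the Fomin--Stanley
treatment of Schubert polynomials. Sorting nodes by label factors the generating
series of forest polynomials, and a three-line computation with the product
gives the theorem.

A second factorization of the same series gives the forest bases of the
quasisymmetric ideals. From it we recover the description of quasisymmetric
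harmonics conjectured by Aval--Bergeron--Li.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The forest polynomials of Nadeau--Tewari \cite{NT} are generating functions for
certain labelings of plane forests. In \cite{NST}, Nadeau, Spink and Tewari
showed that they relate to quasisymmetry much as Schubert polynomials relate to
symmetry. That theory rests on one theorem: a quasisymmetric divided difference
either kills a forest polynomial or removes a node from its forest, and this rule
determines the family. The purpose of this paper is to give a simpler proof of
that theorem.

\subsection*{Background and results}
Write $\NN=\{1,2,\dots\}$, $[n]=\{1,\dots,n\}$, $\Pol_n=\ZZ[x_1,\dots,x_n]$ and
$\Pol=\bigcup_n\Pol_n$. An integer $m\ge1$ is fixed throughout and left out of the
notation. The case $m=1$ is that of binary forests and ordinary quasisymmetric
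polynomials. For $i\in\NN$ and $f\in\Pol$ put
\[
\R_if=f(x_1,\dots,x_{i-1},\underbrace{0,\dots,0}_{m},x_i,x_{i+1},\dots),
\qquad
\T_if=\frac{\R_{i+1}f-\R_if}{x_i}.
\]
The numerator vanishes at $x_i=0$, so the \emph{trimming operator} $\T_i$ is an
operator of degree $-1$ on $\Pol$. The forest polynomial $\fP_F$, the set
$\LTer(F)$ and the trimmed forest $F/i$ are recalled in Sections~\ref{sec:forests}
and~\ref{sec:product}. The main theorem of \cite{NST} reads as follows.

\begin{thm}[{\cite[Theorems 6.1 and 6.4, and Appendix A for $m>1$]{NST}}]
\label{thm:main}
For every indexed forest $F$ and every $i\in\NN$,
\begin{equation}\label{eq:trim}
\T_i\fP_F=\begin{cases}\fP_{F/i}&\text{if }i\in\LTer(F),\\
0&\text{otherwise.}\end{cases}
\end{equation}
No other family of homogeneous polynomials satisfies \eqref{eq:trim} and takes the
value $1$ at the empty forest.
\end{thm}

Uniqueness is easy, and the difficulty lies in \eqref{eq:trim}. We know of three
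earlier approaches to it.
\begin{enumerate}
\item The proof in \cite[Appendix B]{NST} injects the labelings that survive $\R_i$
into those that survive $\R_{i+1}$, determines which labelings are missed, and
matches these with the labelings of $F/i$. A shorter version for $m=1$, which also
handles set-valued labelings, is given in \cite[\S3.2]{Grove}.
\item In \cite{Revisited} a solution of \eqref{eq:trim} is constructed from
creation operators. A rank count based on the code of a forest shows that it is a
solution. Identifying it with the sum over labelings is a further step.
\item For $m=1$, an equivariant form of the recursion is verified in
\cite[\S5]{BGNST} for polynomials defined by a subword model.
\end{enumerate}

We treat all forests at once. Forests form a monoid under grafting, generated by
forests $u_1,u_2,\dots$ with one internal node, and \eqref{eq:trim} says that
$\T_i$ acts on $\sum_F\fP_F\,F$ as right multiplication by $u_i$. Sorting nodes by
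label gives
\begin{equation}\label{eq:introproduct}
\sum_F\fP_F\,F=A_1(x_1)A_2(x_2)\cdots,\qquad
A_k(x)=\cdots(1-xu_{k+m})^{-1}(1-xu_k)^{-1}.
\end{equation}
The images of this product under $\R_{i+1}$ and $\R_i$ differ in a single factor.
Subtracting them produces one extra letter $u_i$, which moves to the right end by
the relation of the Thompson monoid. This is the whole proof. We never compare two
sets of labelings or count ranks, the two cases of \eqref{eq:trim} need no
separate treatment, and the computation is the same for every $m$.

The method is that of Fomin--Stanley \cite{FS}, who used a product in the
nilCoxeter algebra to prove the Billey--Jockusch--Stanley formula \cite{BJS} for
Schubert polynomials; see Table~\ref{tab:compare}. Their key lemma is that their
factors $A_k(x)$ and $A_k(y)$ commute. No such lemma is needed here, because $\T_i$
never exchanges two variables. Read coefficient by coefficient,
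\eqref{eq:introproduct} is a known formula: it is the slide expansion that
\cite[\S5]{Revisited} deduces from \eqref{eq:trim}. Our observation is that in
product form it can be read off the definition, and that it then implies
\eqref{eq:trim} at once.

\begin{table}[ht]
\caption{The Fomin--Stanley argument and the present one}\label{tab:compare}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|}
\hline
&\textbf{Schubert polynomials}&\textbf{Forest polynomials}\\ \hline
\textbf{Monoid}&nilCoxeter&Thompson\\ \hline
\textbf{Factor} $A_k(x)$&$\cdots(1+xu_{k+1})(1+xu_k)$&
$\cdots(1-xu_{k+m})^{-1}(1-xu_k)^{-1}$\\ \hline
\textbf{Operator}&$\partial_i$&$\T_i$\\ \hline
\textbf{Exchange lemma}&$A_k(x)A_k(y)=A_k(y)A_k(x)$&not needed\\ \hline
\end{tabular}
\end{table}

The product also shortens the way to the principal applications in \cite{NST}.
Splitting off a quasisymmetric left factor gives the forest bases of the
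quasisymmetric ideals (Theorem~\ref{thm:ideal}), without zigzag forests,
fundamental quasisymmetric polynomials, or expansions of products $\fP_G\fP_H$.
The conjecture of Aval--Bergeron--Li \cite{ABL}, first proved in \cite{NST}, then
reduces to a remark about monomials (Theorem~\ref{thm:ABL}).

\subsection*{Outline of article}
Section~\ref{sec:forests} recalls definitions. We prove the product formula in
Section~\ref{sec:product} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.
The remaining sections are not used for Theorem~\ref{thm:main}. They treat duality
(Section~\ref{sec:duality}), coinvariants (Section~\ref{sec:coinv}) and harmonics
(Section~\ref{sec:harm}). No proof depends on a cited result.

\section{Indexed forests}\label{sec:forests}

The notions in this section are those of \cite{NST}. A \emph{tree} is a finite
rooted plane tree in which each node $v$ is either a leaf or an \emph{internal}
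node with children $v_0,\dots,v_m$, listed from left to right. Its \emph{size} is
the number of internal nodes, and it is \emph{trivial} if it has size $0$. A tree
of size $g$ has $1+mg$ leaves.

\begin{defn}
An \emph{indexed forest} $F$ is an infinite sequence of trees, only finitely many
of them nontrivial. Its leaves are numbered $1,2,\dots$ from left to right. We
write $\IN(F)$ for its set of internal nodes and $|F|$ for their number. The
\emph{flag} $\rho_F(v)$ of $v\in\IN(F)$ is the leftmost leaf below $v$.

An internal node is \emph{terminal} if it has only leaves as children, and
$\LTer(F)$ is the set of flags of terminal nodes. For $i\in\LTer(F)$, the forest
$F/i$ is obtained by turning the terminal node with flag $i$ into a leaf.
\end{defn}

Let $FG$ be the result of grafting the $i$th tree of $G$ onto the $i$th leaf of
$F$, for all $i$. This makes the set $\For$ of indexed forests a monoid, the
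\emph{Thompson monoid}. Its unit is the forest $\emptyset$ with no internal nodes.
Let $u_i$ be the forest with a single internal node, of flag $i$. Right
multiplication by $u_i$ turns the leaf $i$ into a terminal node, so
\begin{equation}\label{eq:last}
F=Gu_i\quad\Longleftrightarrow\quad i\in\LTer(F)\text{ and }G=F/i.
\end{equation}
We also have
\begin{equation}\label{eq:thompson}
u_iu_{j+m}=u_ju_i\qquad\text{for }j>i,
\end{equation}
since each side consists of two trees of size $1$, with flags $i$ and $j+m$.

We compute in the ring of possibly infinite sums $\sum_Fa_FF$ with $a_F\in\Pol$,
where polynomials commute with forests. Products are defined because a forest has
only finitely many factorizations $FG$. The operators $\R_i$ and $\T_i$ act on
coefficients, and each $\R_i$ is a ring homomorphism.

\section{A product formula for forest polynomials}\label{sec:product}

Put $N_k=\{k,k+m,k+2m,\dots\}$.

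\begin{defn}[\cite{NT,NST}]\label{def:forestpoly}
A labeling $\kappa\colon\IN(F)\to\NN$ is \emph{compatible} if every $v\in\IN(F)$
satisfies
\begin{enumerate}
\item[(C1)] $\rho_F(v)\in N_{\kappa(v)}$;
\item[(C2)] $\kappa(v)\le\kappa(v_j)$ for each internal child $v_j$, with strict
inequality if $j\ge1$.
\end{enumerate}
The \emph{forest polynomial} of $F$ is
$\fP_F=\sum_\kappa\prod_{v\in\IN(F)}x_{\kappa(v)}$, summed over compatible $\kappa$.
\end{defn}

In \cite{NST} the inequality in (C2) is written $\kappa(v_j)-\kappa(v)\ge j$. This
is equivalent, as (C1) gives
$\kappa(v_j)-\kappa(v)\equiv\rho_F(v_j)-\rho_F(v)\equiv j\pmod m$. The labeling
$\rho_F$ is compatible, so $\fP_F$ is nonzero and homogeneous of degree $|F|$, and
$\fP_\emptyset=1$.

\begin{defn}
For $k\ge1$ and $n\ge0$ let
\[
A_k(x)=\sum_{r\ge0}\ \sum_{\substack{i_1\ge\dots\ge i_r\\ i_1,\dots,i_r\in N_k}}
x^r\,u_{i_1}\cdots u_{i_r},
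\qquad
\bP_n=A_1(x_1)A_2(x_2)\cdots A_n(x_n).
\]
\end{defn}

Call a tree a \emph{comb} if all its internal nodes lie on its leftmost branch.
The word $\cdots u_2^{g_2}u_1^{g_1}$ builds, from right to left, the forest whose
$i$th tree is the comb of size $g_i$. Hence $A_k(x)$ is the sum of $x^{|G|}G$ over
the forests of combs $G$ with $g_i=0$ for all $i\notin N_k$.

\begin{prop}\label{prop:product}
For all $n\ge0$ we have $\bP_n=\sum_F\fP_F(x_1,\dots,x_n,0,0,\dots)\,F$.
\end{prop}

\begin{proof}
The right side enumerates compatibly labeled forests with labels in $[n]$. We
induct on $n$, the case $n=0$ being clear. A labeling of $F$ by $[n]$ satisfies
(C2) exactly when $F=F'G$, where the nodes labeled $n$ form a forest of combs $G$
and the labeling of $F'$ by $[n-1]$ satisfies (C2).

It remains to impose (C1). Let $g_i$ be the size of the $i$th comb of $G$. The
leftmost leaf of that comb is
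\[
i^*=i+m(g_1+\dots+g_{i-1}).
\]
We have $i^*\in N_i$ always, and $i^*=i$ for the first nontrivial comb. So (C1)
holds at the nodes of $G$ if and only if $g_i=0$ for all $i\notin N_n$, that is,
if and only if $G$ occurs in $A_n(x_n)$. Suppose it does. A node with flag $i$ in
$F'$ has flag $i^*$ in $F$, where $i^*=i$ if $i\le n$ and $i^*\in N_i$ in any
case. Its label is less than $n$, so it satisfies (C1) in $F$ if and only if it
does in $F'$. The right side is therefore $\bP_{n-1}A_n(x_n)$.
\end{proof}

\begin{eg}
Let $m=1$. The forest $F=u_1u_3=u_2u_1$ is given by these two words only. The first
occurs in $A_1(x_1)A_2(x_2)A_3(x_3)$ with weight $x_1(x_2+x_3)$ and the second with
weight $x_1^2$. Their sum is $\fP_F=x_1(x_1+x_2+x_3)$.
\end{eg}

\section{Trimming the product}\label{sec:main}

The factors $A_k$ satisfy $A_k(0)=1$ and
\begin{align}
A_i(x)-A_{i+m}(x)&=x\,A_i(x)\,u_i,\label{eq:diff}\\
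u_i\,A_{j+m}(x)&=A_j(x)\,u_i\qquad\text{for }j>i.\label{eq:slide}
\end{align}
Indeed, both sides of \eqref{eq:diff} collect the words of $A_i(x)$ that end in
$u_i$, and \eqref{eq:slide} is \eqref{eq:thompson} applied letter by letter.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n\ge i$ and $C=A_{i+1+m}(x_{i+1})\cdots A_{n+m}(x_n)$. Then
\begin{align*}
\R_{i+1}\bP_{n+m}&=\bP_{i-1}\,A_i(x_i)\,C,\\
\R_i\bP_{n+m}&=\bP_{i-1}\,A_{i+m}(x_i)\,C,\\
\T_i\bP_{n+m}&=\bP_{i-1}\,A_i(x_i)\,u_i\,C=\bP_n\,u_i,
\end{align*}
where the last line uses \eqref{eq:diff} and then \eqref{eq:slide}. Take the
coefficient of $F$ for large $n$. By Proposition~\ref{prop:product} and
\eqref{eq:last}, the result is \eqref{eq:trim}.

For uniqueness we argue as in \cite{NST}. If $x_k$ is the last variable occurring
in $f$, then $x_k\T_kf=f-f|_{x_k=0}\ne0$. So only constants are killed by every
$\T_i$. Let $(H_F)$ be a family with the stated properties and let
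$F\ne\emptyset$. By induction on $|F|$, every $\T_i$ kills $H_F-\fP_F$, so
$H_F=\fP_F+c$ for a constant $c$. Since $\fP_F$ has positive degree and $H_F$ is
homogeneous, $c=0$.
\end{proof}

\section{Bases and duality}\label{sec:duality}

The applications need a few standard facts from \cite[\S3]{NT} and
\cite[\S\S3--6]{NST}, whose proofs we include. Let $\LTFor_n$ be the set of forests
with $\LTer(F)\subset[n]$. Let $s(F)$ be the largest leaf in a nontrivial tree of
$F$, with $s(\emptyset)=0$, and let $\For_n=\{F\mid s(F)\le n\}$. Since
$s(Fu_i)=m+\max(s(F),i)$, every word satisfies
\begin{equation}\label{eq:support}
u_{i_k}\cdots u_{i_1}\in\For_n\quad\Longleftrightarrow\quad
i_t+mt\le n\text{ for }1\le t\le k.
\end{equation}
A monomial $x_{i_1}\cdots x_{i_k}$ with $i_1\ge\dots\ge i_k$ is called
\emph{$n$-Dyck} if its subscripts satisfy these inequalities.

\begin{lem}\label{lem:bases}
As $F$ runs over $\For$, $\LTFor_n$ or $\For_n$, the $\fP_F$ form a $\ZZ$-basis of
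$\Pol$, of $\Pol_n$, or of the span of the $n$-Dyck monomials, respectively.
\end{lem}

\begin{proof}
Put $\x_F=\prod_{v\in\IN(F)}x_{\rho_F(v)}$. In a nonempty forest, the lowest
internal node of largest flag is terminal. Also, right multiplication by $u_i$
fixes the flags that are at most $i$ and raises the others. By induction on $k$,
it follows that for $i_1\ge\dots\ge i_k$ there is exactly one forest with
$\x_F=x_{i_1}\cdots x_{i_k}$, namely $u_{i_k}\cdots u_{i_1}$. So $F\mapsto\x_F$
matches the three sets of forests with all monomials, the monomials of $\Pol_n$,
and the $n$-Dyck monomials.

Each of these sets of monomials is closed under lowering subscripts. By (C1),
$\fP_F-\x_F$ is a sum of monomials obtained from $\x_F$ by lowering at least one
subscript. The three transition matrices are therefore unitriangular.
\end{proof}

Write $\ev f$ for the constant term of $f$.

\begin{cor}\label{cor:duality}
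The operator $\T_F=\T_{i_1}\cdots\T_{i_k}$ depends only on the forest
$F=u_{i_1}\cdots u_{i_k}$. We have $\ev\T_F\fP_G=\delta_{F,G}$, so the coefficient
of $\fP_F$ in any $f\in\Pol$ is $\ev\T_Ff$.
\end{cor}

\begin{proof}
By \eqref{eq:trim} and \eqref{eq:last}, the composite sends the basis element
$\fP_G$ to $\fP_H$ if $G=HF$, and to $0$ if there is no such $H$. Finally,
$\ev\fP_H=\delta_{H,\emptyset}$.
\end{proof}

\section{Coinvariants}\label{sec:coinv}

A polynomial in $\Pol_n$ is \emph{($m$-)quasisymmetric} if, for
$i_1<\dots<i_r\le n$ and $a_1,\dots,a_r\ge1$, its coefficient of
$x_{i_1}^{a_1}\cdots x_{i_r}^{a_r}$ depends only on the sequence of exponents and
the sequence of residues $i_t\bmod m$. Let $\QSym_n$ be the set of such
polynomials. Let $\mathcal I_{k,n}\subset\Pol_n$ be the ideal generated by the
homogeneous ones of degree at least $k$, and put
$\QSCoinv_n=\Pol_n/\mathcal I_{1,n}$.

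\subsection{A second factorization}
Let $\bar\jmath\in[m]$ be the residue of $j$ modulo $m$, and set
\[
\bQ_n=A_{\bar1}(x_1)A_{\bar2}(x_2)\cdots A_{\bar n}(x_n).
\]
The coefficient of $x_{i_1}^{a_1}\cdots x_{i_r}^{a_r}$ in $\bQ_n$ is the ordered
product of the coefficients of $x^{a_t}$ in $A_{\overline{i_t}}(x)$, which depends
only on exponents and residues. Hence the coefficient of a forest $G$ in $\bQ_n$
is quasisymmetric. It is also homogeneous of degree $|G|$.

\begin{lem}\label{lem:QB}
We have $\bP_n=\bQ_n\bB_n$, where $\bB_n$ is a $\Pol_n$-linear combination of
forests in $\For_n$.
\end{lem}

\begin{proof}
Take $\bB_0=1$, and suppose inductively that $\bP_n=\bQ_{n-1}\bB_{n-1}A_n(x_n)$.
Let $H\in\For_{n-1}$ and $r=n-m|H|$, so that $r\ge1$ by \eqref{eq:support}. Each
leaf $j\ge n$ of $H$ is a trivial tree, in position $j-m|H|$, so
$Hu_j=u_{j-m|H|}H$. Also, \eqref{eq:diff} says that $A_{i+m}(x)=A_i(x)(1-xu_i)$.
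Therefore
\[
HA_n(x_n)=A_r(x_n)H
=A_{\bar n}(x_n)\cdot(1-x_nu_{\bar n})(1-x_nu_{\bar n+m})\cdots(1-x_nu_{r-m})H,
\]
with no binomial factors if $r=\bar n$. Each forest in the product to the right of
$A_{\bar n}(x_n)$ has the form $u_{j_\ell}\cdots u_{j_1}H$ with
$j_t\le r-mt=n-m(t+|H|)$. It lies in $\For_n$ by \eqref{eq:support}. As
$\bQ_{n-1}A_{\bar n}(x_n)=\bQ_n$, the lemma follows.
\end{proof}

\subsection{Bases for the ideals}
Let $e_n(F)$ be the number of internal nodes of $F$ that lie above some leaf
greater than $n$. The other internal nodes form the largest right factor of $F$
lying in $\For_n$. Thus $e_n(F)$ is the least value of $|G|$ over factorizations
$F=GH$ with $H\in\For_n$.

\begin{thm}[{cf.\ \cite[Theorem 9.7]{NST}}]\label{thm:ideal}
The $\fP_F$ with $F\in\LTFor_n$ and $e_n(F)\ge k$ form a $\ZZ$-basis of
$\mathcal I_{k,n}$. Consequently $\{\fP_F\mid F\in\For_n\}$ is a $\ZZ$-basis of
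$\QSCoinv_n$, and so is the set of $n$-Dyck monomials.
\end{thm}

\begin{proof}
For $F\in\LTFor_n$, the coefficient of $F$ in $\bP_n$ is $\fP_F$. By
Lemma~\ref{lem:QB} it is a $\Pol_n$-linear combination of coefficients in $\bQ_n$
of forests $G$ with $|G|\ge e_n(F)$. So $\fP_F\in\mathcal I_{k,n}$ if $e_n(F)\ge k$.

To see that these polynomials span, let $g\in\QSym_n$ be homogeneous of degree at
least $k$ and let $h\in\Pol_n$. By Lemma~\ref{lem:bases} and
Corollary~\ref{cor:duality}, it suffices to show that $\ev\T_G\T_H(gh)=0$ whenever
$|G|<k$ and $H\in\For_n$. We follow \cite[Proposition 9.2]{NST}. For
$1\le i\le n-m$, quasisymmetry says that $\R_ig$ and $\R_{i+1}g$ both equal
$g'=g(x_1,\dots,x_{n-m},0,\dots,0)\in\QSym_{n-m}$. Hence $\T_i(gh)=g'\,\T_ih$. By
\eqref{eq:support} this can be iterated along a word for $H$, giving
\[
\T_H(gh)=g(x_1,\dots,x_{n-m|H|},0,\dots,0)\,\T_Hh.
\]
The right side has no term of degree less than $k$, so $\ev\T_G$ kills it.

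The last sentence of the theorem follows from the case $k=1$ and
Lemma~\ref{lem:bases}, since $e_n(F)=0$ exactly when $F\in\For_n$.
\end{proof}

For $m=1$ the monomial basis is due to Aval--Bergeron--Bergeron \cite{ABB}; see
\cite{Av} for $m>1$. The case $k=m=1$ of the first assertion was obtained in
\cite[\S4 and Appendix]{NT}, by means of ``dual'' forest polynomials and a
sign-reversing argument. Lemma~\ref{lem:QB} takes the place of that cancellation.

\section{Harmonics}\label{sec:harm}

Pair $\QQ[x_1,x_2,\dots]$ with $\QQ[\lambda_1,\lambda_2,\dots]$ by
$\langle f,p\rangle=f(D_1,D_2,\dots)p\,|_{\lambda=0}$, where
$D_i=\partial/\partial\lambda_i$. The bases $\prod x_i^{c_i}$ and
$\prod\lambda_i^{c_i}/c_i!$ are dual. The space $\HQSym_n$ of \emph{quasisymmetric
harmonics} is the orthogonal complement of $\mathcal I_{1,n}$ in
$\QQ[\lambda_1,\dots,\lambda_n]$. In each degree it is the dual space of
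$\QQ\otimes\QSCoinv_n$.

\subsection{Volume polynomials}
Given $\lambda_1\ge\lambda_2\ge\cdots$, consider the real functions $\phi$ on the
nodes of $F$ that take the value $\lambda_i$ at each leaf $i$ and satisfy
$\phi(v_0)\ge\phi(v)\ge\phi(v_m)$ at each internal node. They form a polytope in
$\mathbb R^{\IN(F)}$, whose volume we denote by $V_F(\lambda)$. The next result
and its proof are from \cite[\S10]{NST}.

\begin{prop}\label{prop:volumes}
Each $V_F$ is a homogeneous polynomial of degree $|F|$, and
$\{V_F\mid F\in\For_n\}$ is a basis of $\HQSym_n$.
\end{prop}

\begin{proof}
Put $\V_ip=\int_{\lambda_{i+m}}^{\lambda_i}
p(\lambda_1,\dots,\lambda_{i-1},z,\lambda_{i+m+1},\dots)\,dz$. We have
$V_\emptyset=1$, and slicing by the value $z$ at the new node gives
$V_{Fu_i}=\V_iV_F$. This proves the first claim.

Among monomials in $x_i,\dots,x_{i+m}$, the operator $\T_i$ sends $x_i^{a+1}$ to
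$x_i^a$, sends $x_{i+m}^{a+1}$ to $-x_i^a$, and kills the rest. The operator $\V_i$
sends $\lambda_i^a/a!$ to $(\lambda_i^{a+1}-\lambda_{i+m}^{a+1})/(a+1)!$. Both fix
the earlier variables, and they shift the later ones by $m$ in opposite
directions. So they are adjoint, and
$\langle\fP_G,V_F\rangle=\ev\T_F\fP_G=\delta_{F,G}$. For $F\in\For_n$ the
polynomial $V_F$ involves only $\lambda_1,\dots,\lambda_n$, so
Theorem~\ref{thm:ideal} gives the second claim.
\end{proof}

\subsection{The Aval--Bergeron--Li conjecture}
As in \cite{NST}, the point is that multiplication by $x_1$ is injective below the
top degree. The induction used there to prove this is not needed if one works in
the monomial basis.

\begin{thm}[{\cite[Theorem 10.13 and Appendix A]{NST}}]\label{thm:ABL}
Let $n\ge1$ and $d=\lfloor(n-1)/m\rfloor$. Then $\HQSym_n$ is spanned by the
derivatives $D_1^jV_F$ with $j\ge0$, $F\in\For_n$ and $|F|=d$.
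\end{thm}

\begin{proof}
An $n$-Dyck monomial has degree $k\le d$. Multiplying it by $x_1$ appends the
subscript $i_{k+1}=1$, and the new inequality $1+m(k+1)\le n$ holds when $k<d$. By
Theorem~\ref{thm:ideal}, multiplication by $x_1$ is therefore injective from degree
$k$ to degree $k+1$ of $\QQ\otimes\QSCoinv_n$ for all $k<d$. So its transpose $D_1$
maps the harmonics of degree $k+1$ onto those of degree $k$. By
Proposition~\ref{prop:volumes}, the harmonics of the top degree $d$ are spanned by
the stated $V_F$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Av}
J.-C.~Aval,
\emph{Ideals and quotients of $B$-quasisymmetric polynomials},
S\'em. Lothar. Combin. \textbf{54} (2005/07).

\bibitem{ABB}
J.-C.~Aval, F.~Bergeron and N.~Bergeron,
\emph{Ideals of quasi-symmetric functions and super-covariant polynomials for $S_n$},
Adv. Math. \textbf{181} (2004), 353--367.

\bibitem{ABL}
J.-C.~Aval, N.~Bergeron and H.~Li,
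\emph{Non-commutative combinatorial inverse systems},
Internat. J. Algebra Comput. \textbf{20} (2010).

\bibitem{BGNST}
N.~Bergeron, L.~Gagnon, P.~Nadeau, H.~Spink and V.~Tewari,
\emph{Equivariant quasisymmetry and noncrossing partitions},
arXiv:2504.15234.

\bibitem{BJS}
S.~Billey, W.~Jockusch and R.~P.~Stanley,
\emph{Some combinatorial properties of Schubert polynomials},
J. Algebraic Combin. \textbf{2} (1993), 345--374.

\bibitem{FS}
S.~Fomin and R.~P.~Stanley,
\emph{Schubert polynomials and the nilCoxeter algebra},
Adv. Math. \textbf{103} (1994), 196--207.

\bibitem{NST}
P.~Nadeau, H.~Spink and V.~Tewari,
\emph{Quasisymmetric divided differences},
arXiv:2406.01510. Numbering refers to the version that treats $m>1$ in Appendix~A.

\bibitem{Revisited}
P.~Nadeau, H.~Spink and V.~Tewari,
\emph{Schubert polynomial expansions revisited},
arXiv:2407.02375.

\bibitem{Grove}
P.~Nadeau, H.~Spink and V.~Tewari,
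\emph{Grove polynomials and $K$-theoretic quasisymmetry},
arXiv:2605.22750.

\bibitem{NT}
P.~Nadeau and V.~Tewari,
\emph{Forest polynomials and the class of the permutahedral variety},
arXiv:2306.10939.

\end{thebibliography}

\end{document}
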